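\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\renewcommand{\Re}{\mathop {\rm Re}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Numerical radius, orbits and distance from unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Let $A$ be an invertible Hilbert space operator such that $A$ and $A^{-1}$ have numerical
radius at most $1{+}\varepsilon$. Badea and Crouzeix proved that $A$ lies within
$O(\varepsilon^{1/4})$ of a unitary operator as $\varepsilon\to0$, and that the exponent cannot be
improved. A short proof of their estimate is given, with the same constants. It uses only the orbit
of one vector, the inequality $t+1/t\geq2$ and a geometric series, and it also covers the
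$\rho$-radius for $1\leq\rho\leq2$. The optimality of the exponent is read off from a weighted
cyclic shift. As a by-product, the largest possible value of $\|A\|$ is found exactly.
\end{abstract}

\section{Introduction and statement of the results}
Throughout, $H$ is a complex Hilbert space, its inner product $\langle\cdot,\cdot\rangle$ is linear
in the first variable, and ${\cal B}(H)$ is the algebra of bounded operators on $H$. For
$A\in{\cal B}(H)$ we write
\begin{equation*}
W(A)=\{\langle Ah,h\rangle\,:\|h\|=1\},\qquad w(A)=\sup\{|z|\,: z\in W(A)\}
\end{equation*}
for the numerical range and the numerical radius. By a theorem of Stampfli \cite{stampfli}, an
invertible operator with $w(A)\leq1$ and $w(A^{-1})\leq1$ is unitary. To measure the stability of
this statement, Badea and Crouzeix \cite{bacr} introduced the function
\begin{equation*}
\psi(r)=\sup\{\|A\|\,: A\text{ invertible},\ w(A)\leq r,\ w(A^{-1})\leq r\},\qquad r\geq1,
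\end{equation*}
where the space $H$ is allowed to vary. If $A$ is admissible in this supremum, then so is $A^{-1}$,
and the spectrum of $|A|$ lies in $[1/\psi(r),\psi(r)]$. The unitary factor in the polar
decomposition $A=U|A|$ therefore satisfies $\|A{-}U\|\leq\psi(r){-}1$.\medskip

The first purpose of this note is to give a simple proof of their main estimate.

\begin{theorem}[{\cite[Theorem 1.1]{bacr}}]\label{thm:1}
For every $r\geq1$,
\begin{equation*}
\psi(r)\leq X(r)+\sqrt{X(r)^2{-}1},\quad\text{where}\quad X(r)=r+\sqrt{r^2{-}1}.
\end{equation*}
\end{theorem}

Stampfli's theorem is the case $r=1$. Since
$X(1{+}\varepsilon)=1+\sqrt{2\varepsilon}+O(\varepsilon)$, the behaviour near this point is as
follows.

\begin{corollary}\label{cor:1}
As $\varepsilon\to0$, $\ \psi(1{+}\varepsilon)\leq1+\sqrt[4]{8\varepsilon}+O(\varepsilon^{1/2})$.
\end{corollary}

The second purpose is to simplify the example which shows that $1/4$ is the right exponent. The next
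statement contains \cite[Theorem 1.3]{bacr}, where $n=8k+4$ and $t=1+\frac1{8\sqrt n}$.

\begin{theorem}\label{thm:2}
Let $n\geq3$ and $1\leq t\leq1+\frac1{\sqrt n}$. Some invertible $n\times n$ matrix $A$ satisfies
\begin{equation*}
\|A\|=t\quad\text{and}\quad\max\big(w(A),w(A^{-1})\big)\leq\frac1{\cos\frac\pi n}.
\end{equation*}
\end{theorem}

For the largest value of $t$, this matrix is at distance at least $n^{-1/2}$ from every unitary
matrix, whereas $\varepsilon=1/\cos\frac\pi n-1$ is of order $n^{-2}$. No exponent larger than
$1/4$ is thus possible.\medskip

The same question can be asked for the $\rho$-radius. Following Sz.-Nagy and Foia\c{s}, an operator
$T$ is said to be of class ${\cal C}_\rho$ if $T^n=\rho PU^n|_H$ for all $n\geq1$, where $U$ is
unitary on a space containing $H$ and $P$ is the orthogonal projection onto $H$. One sets
$w_\rho(T)=\inf\{\lambda>0\,: T/\lambda\in{\cal C}_\rho\}$; clearly $w_\rho(T^*)=w_\rho(T)$. For
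$1\leq\rho\leq2$ we work with the usual equivalent definition \cite[Theorem I.11.1]{nafo}:
$w_\rho(T)\leq r$ if and only if
\begin{equation}\label{def}
2(\rho{-}1)\,|\langle Th,h\rangle|+\frac{2{-}\rho}{r}\,\|Th\|^2\leq\rho r\,\|h\|^2
\qquad(h\in H).
\end{equation}
In particular $w_1$ is the norm and $w_2=w$. Let $\psi_\rho$ be defined as $\psi$, with $w_\rho$ in
place of $w$. As above, $\psi_\rho(r){-}1$ bounds the distance from an admissible operator to the
unitary operators.

\begin{theorem}[{\cite[Theorem 1.4]{bacr}}]\label{thm:3}
For $1\leq\rho\leq2$ and $r\geq1$,
\begin{align*}
\psi_\rho(r)&\leq X_\rho(r)+\sqrt{X_\rho(r)^2{-}1},\\
\text{where}\quad X_\rho(r)&=\frac{2+\rho r^2-\rho+\sqrt{(2+\rho r^2-\rho)^2-4r^2}}{2r}.
\end{align*}
\end{theorem}

Here $X_\rho(1{+}\varepsilon)=1+\sqrt{2(\rho{-}1)\varepsilon}+O(\varepsilon)$, which gives the
analogue of Corollary \ref{cor:1}.

\begin{corollary}\label{cor:2}
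If $1\leq\rho\leq2$, then
$\psi_\rho(1{+}\varepsilon)\leq1+\sqrt[4]{8(\rho{-}1)\varepsilon}+O(\varepsilon^{1/2})$ as
$\varepsilon\to0$.
\end{corollary}

The equality $\psi_\rho(1)=1$ is due to Ando and Li \cite{anli}, whose result also holds for
$\rho>2$. That range is treated neither in \cite{bacr} nor here.

With a few more lines, our argument determines $\psi$. We have not found this formula in the
literature.

\begin{theorem}\label{thm:4}
For every $r\geq1$,
\begin{equation*}
\psi(r)+\frac1{\psi(r)}=r+\frac1r+\sqrt{r^2{-}1}.
\end{equation*}
In particular, $\psi(1{+}\varepsilon)=1+\sqrt[4]{2\varepsilon}+O(\varepsilon^{1/2})$ as
$\varepsilon\to0$.
\end{theorem}

Section 2 contains the proofs of Theorems \ref{thm:1} and \ref{thm:3}, and Section 3 that of
Theorem \ref{thm:2}. Theorem \ref{thm:4}, on which nothing else depends, is proved in
Section 4.\medskip

We close this introduction with a word on earlier work. The proof in \cite{bacr} bounds $\|A\|$ in
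terms of the norm of $M=\frac12(A+(A^*)^{-1})$ by an inequality between operator square roots. It
then factors $M$ by the theorem of Ando \cite{ando} and Durszt \cite{durszt}, and locates the
spectra of the factors. Our proof needs no factorization and no spectral theory, because along an
orbit of $A$ all the inequalities involved are scalar. Two ideas are taken from \cite{bacr}: that of
averaging $A$ with $(A^*)^{-1}$, and that of enclosing the numerical range of the example in a
regular polygon. That paper in turn acknowledges the influence of Sano and Uchiyama \cite{sauc} and
of \cite{anli}. Testing the numerical radius on combinations of the vectors $A^kx$ is an old device;
compare Crabb's study \cite{crabb} of the norms $\|A^kx\|$. Shifts with finitely many weights
different from $1$, as in Section 4, already occur in the work of Berger and Stampfli \cite{best}.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:3} about $\psi$ and $\psi_\rho$}
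We may assume $r>1$; the case $r=1$ follows by letting $r$ decrease to $1$. Let $A$ be invertible,
let $B=(A^{-1})^*$, and fix a unit vector $x$. For $k\in\Z$ put
\begin{equation*}
e_k=\frac{A^kx}{\|A^kx\|},\qquad t_k=\|Ae_k\|,\qquad m_k=\frac12\Big(t_k+\frac1{t_k}\Big)\geq1.
\end{equation*}
Then $Ae_k=t_ke_{k+1}$, so that
\begin{equation}\label{orbit}
\langle Ae_k,e_{k+1}\rangle=t_k,\qquad
\langle Be_k,e_{k+1}\rangle=\langle e_k,A^{-1}e_{k+1}\rangle=1/t_k.
\end{equation}
Since $\|Ax\|=t_0\leq m_0+\sqrt{m_0^2{-}1}$, it is enough to show that $m_0\leq X(r)$, respectively
$m_0\leq X_\rho(r)$.

The vectors $e_k$ need not be orthogonal, but an average over the circle removes the unwanted
terms. Given a summable sequence of numbers $c_k\geq0$, let $h_\theta=\sum_kc_ke^{ik\theta}e_k$.
Integrating term by term, we get for every $T\in{\cal B}(H)$
\begin{equation}\label{mean}
\begin{aligned}
\int_0^{2\pi}\|Th_\theta\|^2\,\frac{d\theta}{2\pi}&=\sum_kc_k^2\,\|Te_k\|^2,\\
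\int_0^{2\pi}e^{i\theta}\langle Th_\theta,h_\theta\rangle\,\frac{d\theta}{2\pi}
&=\sum_kc_kc_{k+1}\langle Te_k,e_{k+1}\rangle.
\end{aligned}
\end{equation}
We shall use the sequence $(\dots,q^2,q,1,1,q,q^2,\dots)$ with $0\leq q<1$, for which
\begin{equation}\label{geom}
c_0=c_1=1,\qquad\sum_kc_k^2=\frac2{1-q^2},\qquad\sum_{k\neq0}c_kc_{k+1}=\frac{2q}{1-q^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}.}
Suppose that $w(A)\leq r$ and $w(B)=w(A^{-1})\leq r$. We integrate the inequality
$|\langle Th_\theta,h_\theta\rangle|\leq r\|h_\theta\|^2$ for $T=A$ and for $T=B$. By
\eqref{orbit} and \eqref{mean},
\begin{equation}\label{two}
\sum_kt_k\,c_kc_{k+1}\leq r\sum_kc_k^2,\qquad\sum_kt_k^{-1}c_kc_{k+1}\leq r\sum_kc_k^2.
\end{equation}
Take the half-sum of these inequalities for the sequence \eqref{geom}, and use $m_k\geq1$ for
$k\neq0$. The result is
\begin{equation*}
m_0\leq\frac{2r-2q}{1-q^2}.
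\end{equation*}
For $q=1/X(r)$ we have $2r=q+1/q$, and the right-hand side equals $1/q=X(r)$.\qed

\subsection{Proof of Theorem \ref{thm:3}.}
Only the choice of $q$ needs more care. Write
\begin{equation*}
\alpha=\rho r,\qquad\beta=(2{-}\rho)/r\geq0,\qquad\tau=\rho{-}1\geq0,\qquad X=X_\rho(r),
\end{equation*}
and suppose that $w_\rho(A)\leq r$ and $w_\rho(B)=w_\rho(A^{-1})\leq r$. We now integrate
\eqref{def} with $h=h_\theta$, for $T=A$ and for $T=B$, and note that $\|Be_k\|\geq1/t_k$ by
\eqref{orbit}. As $\frac12(t_k^2+t_k^{-2})=2m_k^2-1$, the half-sum gives
\begin{equation*}
2\tau\sum_km_k\,c_kc_{k+1}+\beta\sum_k(2m_k^2-1)\,c_k^2\leq\alpha\sum_kc_k^2.
\end{equation*}
With the sequence \eqref{geom}, and $m_k\geq1$ for $k\neq0$, we obtain
\begin{equation}\label{rho}
\tau m_0+\beta(m_0^2-1)\leq\frac{\alpha-\beta-2\tau q}{1-q^2}.
\end{equation}
By its definition, $X$ is the larger root of $X+1/X=\alpha+\beta$. Since
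$\alpha+\beta=r+1/r+\tau(r-1/r)$ and $1-\alpha\beta=\tau^2$, it follows that
\begin{equation*}
X\geq r\qquad\text{and}\qquad(\alpha-X)(X-\beta)=\tau^2.
\end{equation*}
In particular $X-\beta>1-(2{-}\rho)=\tau$, and we may choose $q=\tau/(X-\beta)$. Then
$\alpha=X+\tau q$, so the numerator in \eqref{rho} is $X-\beta-\tau q=(X-\beta)(1-q^2)$. Hence
\begin{equation*}
m_0\,(\tau+\beta m_0)\leq X.
\end{equation*}
If $m_0>X$, then $\tau+\beta m_0\geq\tau+\beta r=1$, which contradicts this inequality. Therefore
$m_0\leq X$.\qed

\section{The exponent $1/4$ is optimal (Proof of Theorem \ref{thm:2})}
Let $f_0,\dots,f_{n-1}$ be the canonical basis of $\C^n$. For $s>0$ define a weighted cyclic shift
$A_s$ by
\begin{equation*}
A_sf_0=s^{-1}f_1,\qquad A_sf_k=f_{k+1}\quad(1\leq k\leq n{-}2),\qquad A_sf_{n-1}=-sf_0.
\end{equation*}
Then $\|A_t\|=t$ and $(A_t^{-1})^*=A_{1/t}$. It remains to bound $w(A_s)$ for $s=t$ and $s=1/t$. In
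both cases $|s-1/s|\leq2(t-1)\leq2/\sqrt n$.

Given $x=\sum_kx_kf_k$, put $u_0=x_0/s$, $u_n=-sx_0$, and $u_k=x_k$ for $0<k<n$. Then
$\langle A_sx,x\rangle=\sum_{k=0}^{n-1}u_k\overline{u_{k+1}}$, whence
\begin{equation*}
2\|x\|^2-2\Re\langle A_sx,x\rangle=\sum_{k=0}^{n-1}|u_{k+1}-u_k|^2-(s-1/s)^2|x_0|^2.
\end{equation*}
By the Cauchy--Schwarz inequality, the sum on the right is at least
\begin{equation*}
\tfrac1n\,|u_n-u_0|^2=\tfrac1n\,(s+1/s)^2|x_0|^2\geq\tfrac4n\,|x_0|^2\geq(s-1/s)^2|x_0|^2.
\end{equation*}
Thus $\Re z\leq1$ on $W(A_s)$. Moreover, with $\omega=e^{2i\pi/n}$ and
$D={\rm diag}(1,\omega,\dots,\omega^{n-1})$, we have $DA_sD^*=\omega A_s$, so
$W(A_s)=\omega W(A_s)$. Hence $W(A_s)$ lies in a regular $n$-gon circumscribed about the unit
circle, and $w(A_s)\leq1/\cos\frac\pi n$.\qed

\section{The exact value of $\psi$ (Proof of Theorem \ref{thm:4})}
The case $r=1$ is covered by Theorem \ref{thm:1}. Let $r>1$, $X=X(r)$ and $q=1/X$, so that
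$X+q=2r$. Let $t\geq1$ be defined by $t+1/t=X+1/r$; we have to prove that $\psi(r)=t$. Since
$4r^2-q^2=X(2r+q)=2rX+1$, we have for all $u>0$
\begin{equation}\label{prod}
(2r-u)(2r-1/u)-q^2=2r\big((t+1/t)-(u+1/u)\big).
\end{equation}

\subsection{Proof of $\psi(r)\leq t$.}
We return to \eqref{two}, and use a different sequence in each inequality. Fix $N\geq1$ and set
$c_0=c_1=1$,
\begin{equation*}
c_{k+1}=qt_kc_k\quad(1\leq k\leq N),\qquad c_k=qt_kc_{k+1}\quad(-N\leq k\leq-1),
\end{equation*}
all other terms being zero. With $S=\sum_{k\neq0,1}c_k^2$, the first inequality reads
$t_0+XS\leq r(2+S)$. Define $c_k'$ and $S'$ in the same way from the numbers $1/t_k$, and use the
second inequality. We get
\begin{equation*}
2r-t_0\geq(X-r)S,\qquad2r-1/t_0\geq(X-r)S'.
\end{equation*}
In the products $c_kc_k'$ the weights cancel, so that
$\sqrt{SS'}\geq\sum_{k\neq0,1}c_kc_k'=2\sum_{j=1}^Nq^{2j}$. Letting $N\to\infty$ and using
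$X-r=(1-q^2)/(2q)$, we obtain $(2r-t_0)(2r-1/t_0)\geq q^2$. By \eqref{prod},
$\|Ax\|=t_0\leq t$.

\subsection{Proof of $\psi(r)\geq t$.}
By \eqref{prod}, $(2r-t)(2r-1/t)=q^2$. Both factors are positive, so there is $s>0$ with
\begin{equation}\label{st}
t+qs^2=2r,\qquad t^{-1}+qs^{-2}=2r.
\end{equation}
Let $A$ be the bilateral shift on $\ell^2(\Z)$ with weights $t_0=t$, $t_{\pm1}=s$, and $t_k=1$
otherwise. Then $\|A\|\geq t$. For $y\in\ell^2(\Z)$ and $c_k=|y_k|$, we have
$2|\langle Ay,y\rangle|\leq\sum_k2t_kc_kc_{k+1}$, and
\begin{equation*}
2t_kc_kc_{k+1}\leq
\begin{cases}
qt_k^2c_k^2+Xc_{k+1}^2&\text{if }k\geq1,\\
tc_0^2+tc_1^2&\text{if }k=0,\\
Xc_k^2+qt_k^2c_{k+1}^2&\text{if }k\leq-1.
\end{cases}
\end{equation*}
After summation, $c_0^2$ and $c_1^2$ have coefficient $t+qs^2=2r$, and every other $c_k^2$ has
coefficient $X+q=2r$. Thus $w(A)\leq r$. The operator $(A^{-1})^*$ is the shift with weights
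$1/t_k$, so the second equality in \eqref{st} gives $w(A^{-1})\leq r$ in the same way. Hence
$\psi(r)=t$.

Finally, for $r=1{+}\varepsilon$ we have $(t-1)^2/t=X+1/r-2=\sqrt{2\varepsilon}+O(\varepsilon)$,
which gives the stated expansion.\qed

\end{document}
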